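\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbf X}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\NN}{\mathbf N}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\title[The totient function near prime arguments]{Error terms and a secondary bias for the Euler totient function near prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\phi(p-\ell)>\phi(p+\ell)$ for $\frac12\pi(x)+O_\ell(x/(\log x)^3)$ primes $p\le x$, and that any power of $\log x$ can be saved if $3\nmid\ell$. For almost all multiples of $3$ up to $x^\theta$, where $\frac13<\theta<1$, we find a secondary main term, which shows that the exponent $3$ in the uniform estimate is optimal. We also determine exactly how $\ell$ may grow with $x$ without destroying the even split.
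\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $q$ is a prime, and $\ell$ is a positive integer. Let $N_\ell^+(x)$, $N_\ell^-(x)$ and $N_\ell^0(x)$ count the primes $\ell<p\le x$ at which $\phi(p-\ell)-\phi(p+\ell)$ is positive, negative and zero, respectively. Settling a conjecture from \cite{GKL}, Garcia and Luca \cite{GL} proved that $N_\ell^\pm(x)\sim\frac12\pi(x)$ for each fixed $\ell$. Their argument saves a factor of about $(\log\log\log\log x)^{1/2}$. De Koninck and K\'atai \cite{DK} gave a probabilistic treatment, and Garcia \cite{Garcia} recently studied the analogous densities for prime pairs under the Bateman--Horn conjecture.

For small $\ell$, good bounds for $N_\ell^0(x)$ follow from work on the equation $\phi(n)=\phi(n+h)$; see \cite{GHP}, \cite[Thm.~3.1]{GL} and \cite{Li}. To our knowledge, no comparable estimate for $N_\ell^\pm(x)$ has appeared. Our first theorem supplies one. Fix $A>0$ and put
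\[
E_\ell(x)=
\begin{cases}
\dfrac{x}{(\log x)^A}&\text{if }3\nmid\ell,\\[10pt]
\Big(\dfrac{\ell}{\phi(\ell)}\Big)^2\dfrac{x}{(\log x)^3}&\text{if }3\mid\ell.
\end{cases}
\]

\begin{theorem}\label{T1}
Let $\epsilon>0$. Uniformly for $1\le\ell\le x^{1-\epsilon}$,
\[
N_\ell^\pm(x)=\tfrac12\pi(x)+O(E_\ell(x))\qquad\text{and}\qquad N_\ell^0(x)\ll E_\ell(x).
\]
If no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\frac78$, then for $3\nmid\ell$ one may replace $E_\ell(x)$ by $x\exp(-c\sqrt{\log x\log\log x})$, where $c>0$ is absolute.
\end{theorem}

This zero-free half-plane is the main result of the recent preprint \cite{OAI}. Nothing else below depends on it.

The two cases really are different. If $3\mid\ell$, then $p-\ell$ and $p+\ell$ can both be free of small odd prime factors, and the larger number then tends to have the larger totient. To measure this bias, let
\[
C(\ell)=4\prod_{q\ge3}\Big(1-\frac{k_q}{q}\Big)\Big(1-\frac1q\Big)^{-3},\qquad
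k_q=\begin{cases}1&\text{if }q\mid\ell,\\3&\text{if }q\nmid\ell.\end{cases}
\]
Thus $C(\ell)\asymp(\ell/\phi(\ell))^2$ when $3\mid\ell$. Let $B(u)$ be $u$ times Buchstab's function: it is $0$ for $u<1$, it is $1$ on $[1,2]$, and it is continuous with $B'(u)=B(u-1)/(u-1)$ thereafter.

\begin{theorem}\label{T2}
Fix $\frac13<\theta<1$. For all but $o(x^\theta)$ of the integers $\ell\le x^\theta$ that are divisible by $3$,
\[
N_\ell^\pm(x)=\tfrac12\pi(x)\mp\big(\tfrac12+o(1)\big)B\Big(\frac1{1-\theta}\Big)^2\,\frac{C(\ell)\,x}{(\log x)^3}.
\]
\end{theorem}

Hence the uniform estimate of Theorem \ref{T1} for $3\mid\ell$ is best possible. The factor $B(1/(1-\theta))$ equals $1$ for $\theta\le\frac12$.

We can also treat shifts as large as $x/2$. For $q\nmid2\ell$, let $\xi_q$ be independent random variables that take each of the values $\pm1$ with probability $1/(q-1)$ and are $0$ otherwise. Put
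\[
g_q=\log\frac q{q-1},\qquad t(s)=\log\frac{s+\ell}{s-\ell},\qquad \XX=\sum_{q\nmid2\ell}\xi_qg_q,
\]
and let $M_\ell(x)=\sum_{\ell<p\le x}\PP(|\XX|\le t(p))$.

\begin{theorem}\label{T3}
Uniformly for $1\le\ell\le x/2$,
\begin{equation}\label{whole}
N_\ell^\pm(x)=\tfrac12\big(\pi(x)-\pi(\ell)\mp M_\ell(x)\big)+O(E_\ell(x)).
\end{equation}
Moreover, the following hold when $\ell\le x/2$ varies with $x$.
\begin{enumerate}
\item If $3\nmid\ell$, then $M_\ell(x)\ll\pi(x)(\ell/x)^{1/12}$, and $N_\ell^+(x)\sim N_\ell^-(x)$ if and only if $\ell=o(x)$.
\item If $3\mid\ell$, then $M_\ell(x)\asymp\pi(x)\prod_{q\le x/\ell,\,q\nmid\ell}(1-1/q)^2$, and $N_\ell^+(x)\sim N_\ell^-(x)$ if and only if $\sum_{q\le x/\ell,\,q\nmid\ell}1/q\to\infty$.
\end{enumerate}
\end{theorem}

We do not obtain the secondary term for a fixed multiple of $3$. That problem involves prime triples; see Subsection \ref{fixed}. Nor do we claim that the bounds for $3\nmid\ell$ are optimal.

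Section \ref{S2} treats $3\nmid\ell$. It combines Kubilius' probabilistic model with a spacing argument of the kind that Erd\H{o}s used for $\sigma(n)/n$ \cite{Erdos}. Section \ref{S3} adds the step needed for $3\mid\ell$. Section \ref{S4} proves Theorem \ref{T2} with the help of a theorem of Matom\"aki, Radziwi\l\l, Shao, Tao and Ter\"av\"ainen \cite{MRSTT}.

\section{Proof of Theorems \ref{T1} and \ref{T3} for $3\nmid\ell$}\label{S2}

From now on $x$ is large, $\LL=\log x$, and $p$ runs over the odd primes in $(\ell,x]$. Implied constants never depend on $\ell$. Until Subsection \ref{concl2}, the integer $\ell\le x/2$ is arbitrary.

\subsection{The random model}
For $q\nmid2\ell$, let $\xi_q(p)=1_{q\mid p+\ell}-1_{q\mid p-\ell}$. The numbers $p\pm\ell$ have the same parity and are coprime to $\ell$, so
\[
\log\frac{\phi(p-\ell)}{\phi(p+\ell)}=X(p)-t(p),\qquad\text{where}\quad X(p)=\sum_{q\nmid2\ell}\xi_q(p)g_q.
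\]
Let $X_y(p)$ and $\XX_y$ be the partial sums over $q\le y$. Since $1/q<g_q<1/(q-1)$,
\begin{equation}\label{tail}
|X(p)-X_y(p)|\ll\frac{\LL}{y}\qquad\text{and}\qquad\mathbb E\sum_{q>y}|\xi_q|g_q\ll\frac1y.
\end{equation}

A \emph{pattern} is a finitely supported sequence $a=(a_q)_{q\nmid2\ell}$ with entries in $\{0,\pm1\}$. Write $m(a)=\prod_{a_q\ne0}q$ and $g(a)=\sum a_qg_q$. Distinct patterns satisfy
\begin{equation}\label{sep}
|g(a)-g(b)|>\frac1{m(a)m(b)}.
\end{equation}
Indeed, $e^{g(a)-g(b)}$ is a quotient of positive integers at most $m(a)m(b)$. It is not $1$, because the largest $q$ with $a_q\ne b_q$ occurs in it to a nonzero power.

In particular, the largest atom of $\XX_y$ is at most $\prod_{5\le q\le y,\,q\nmid\ell}(1-2/(q-1))$, which tends to $0$. Adding an independent variable cannot increase the largest atom, so $\XX$ has no atoms; compare \cite[Lem.~3.2]{Garcia}.

Let $Q(n)$ be the least odd prime factor of $n$, or $\infty$ if there is none. Let $\QQ$ be the least $q$ with $\xi_q\ne0$. For an interval $J$ and $\sigma\in\{+,-,0\}$, define
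\begin{align*}
N^\sigma(J)&=\#\{p:Q(p^2-\ell^2)\in J,\ \sgn(X(p)-t(p))=\sigma\},\\
\NN^\sigma(J)&=\sum_p\PP\big(\QQ\in J,\ \sgn(\XX-t(p))=\sigma\big).
\end{align*}
The pairs $(\QQ,\XX)$ and $(\QQ,-\XX)$ have the same law. Hence
\begin{equation}\label{sym}
\NN^0(J)=0,\qquad\NN^\pm(J)=\frac12\sum_p\Big(\PP(\QQ\in J)\mp\PP\big(\QQ\in J,\ |\XX|\le t(p)\big)\Big).
\end{equation}

\subsection{A repulsion lemma}
A single small prime pushes $\XX$ away from $0$, with a power saving.

\begin{lemma}\label{repel}
If $3\le z\le y\le\infty$, then $\PP(\QQ\le z,\ |\XX_y|<\frac12z^{-6})\ll z^{-1/2}$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $y$ is finite. Let $a$ be a value of $(\xi_q)_{q\le y}$ that lies in the event, and let $\PP(a)$ be its probability. Let $b$ be the longest initial segment of $a$ with $m(b)\le z$. Then $b\ne0$, so $|g(b)|>1/z$ by \eqref{sep}. Therefore $a\ne b$. Let $q^*$ be the first prime in the support of $a-b$.

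If $q^*>z^2$, then $|\XX_y-\XX_{z^2}|>1/(2z)$. By \eqref{tail} and Markov's inequality, this has probability $O(1/z)$.

If $q^*\le z^2$, let $c$ be the restriction of $a$ to the primes in $[5,q^*]$. Then $z/3<m(c)\le z^3$. The map $a\mapsto a-c$ is injective on these patterns. For if $a-c=a'-c'$, then $|g(c)-g(c')|=|g(a)-g(a')|<z^{-6}$, and \eqref{sep} forces $c=c'$. Finally,
\[
\PP(a)=\PP(a-c)\prod_{q\mid m(c)}\frac1{q-3}\ll\frac{\PP(a-c)}{\sqrt{m(c)}}\ll\frac{\PP(a-c)}{\sqrt z}.
\]
Summing over $a$ completes the proof.
\end{proof}

\subsection{Sieve preliminaries}
We use the fundamental lemma of the sieve in the following form \cite[Thm.~7.1]{HR}. Attach a condition to each prime in a set of primes at most $y$. Suppose that the number of elements of a finite set that satisfy the conditions at all $q\mid d$ is $h(d)Y+r_d$, where $h$ is multiplicative and $0\le h(q)\le\min(2/3,k/q)$. Then for $v\ge1$ the number of elements that satisfy none of the conditions is
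\[
Y\prod_q(1-h(q))\big(1+O_k(v^{-v})\big)+O\Big(\sum_{d\le y^{2v}}3^{\omega(d)}|r_d|\Big).
\]
Here $d$ runs over squarefree products of the sifting primes, and $\omega(d)$ is the number of its prime factors.

Let $\pi(I)$ and $\pi(I;k,b)$ count the odd primes in $I$, and those congruent to $b$ modulo $k$. Let $\Delta(k)$ be the maximum of $|\pi(I;k,b)-\pi(I)/\phi(k)|$ over intervals $I\subset[1,x]$ and reduced classes $b$. Put
\[
R=\sum_{k\le x^{1/16}}\mu^2(k)8^{\omega(k)}\Delta(k).
\]
The Bombieri--Vinogradov theorem, the bound $\Delta(k)\ll x/k$, and the Cauchy--Schwarz inequality give $R\ll x\LL^{-A}$ for every $A$. Given the zero-free half-plane in Theorem \ref{T1}, the explicit formula yields $\Delta(k)\ll x^{7/8}\LL^2$, and so $R\ll x^{19/20}$.

Let $3\le y\le x^{1/64}$ and $v=\LL/(64\log y)$, so that $y^{2v}=x^{1/32}$. Let $m\le x^{1/32}$ be squarefree and coprime to $2\ell$. Prescribe nonzero values of $\xi_q$ for $q\mid m$, and the value $0$ on a set $\mathcal P$ of primes in $[5,y]$ not dividing $\ell m$. Let $\varrho$ be the probability of this event. For any interval $I\subset(\ell,x]$, the number of $p\in I$ for which the $\xi_q(p)$ take the prescribed values is
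\begin{equation}\label{sieve}
\varrho\,\pi(I)\big(1+O(v^{-v})\big)+O\Big(\sum_{d\le x^{1/32}}6^{\omega(d)}\Delta(md)\Big),
\end{equation}
where $d$ runs over squarefree products of primes in $\mathcal P$. This is the fundamental lemma with $Y=\pi(I)/\phi(m)$ and $h(q)=2/(q-1)$.

\begin{lemma}\label{transfer}
Let $y$ and $v$ be as above. Assign an interval $I_a\subset(\ell,x]$ to each pattern $a$ on the primes at most $y$, and let $a(p)=(\xi_q(p))_{q\le y}$. Then
\[
\#\{p:p\in I_{a(p)}\}=\sum_a\PP(a)\pi(I_a)+O(xv^{-v}+R).
\]
\end{lemma}

\begin{proof}
Apply \eqref{sieve} to each pattern with $\PP(a)>0$ and $m(a)\le y^{2v}$. The errors add up to $O(xv^{-v}+R)$. With $s=\log v/\log y$ we have $q^s-1\le v\log q/\log y$ for $q\le y$. So the remaining patterns have total probability at most
\[
y^{-2vs}\prod_{3\le q\le y}\Big(1+\frac{2(q^s-1)}{q-1}\Big)\le v^{-2v}e^{O(v)}\ll v^{-v}.
\]
Now repeat the first step with every $I_a$ equal to $(\ell,x]$ and subtract from the total number of primes. This shows that only $O(xv^{-v}+R)$ primes have one of the remaining patterns.
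\end{proof}

\subsection{A comparison lemma}

\begin{lemma}\label{compare}
Let $\exp(\LL^{1/2})\le z\le\exp(\LL^{3/4})$ and $v=\LL/(512\log z)$. For each $\sigma$,
\[
N^\sigma([3,z])=\NN^\sigma([3,z])+O(xz^{-1/2}+xv^{-v}+R).
\]
\end{lemma}

\begin{proof}
Put $y=z^8$ and $\eta=z^{-7}$. By \eqref{tail}, we have $|X(p)-X_y(p)|<\eta$ for every $p$, and $|\XX-\XX_y|<\eta$ with probability $1-O(1/z)$. Since $t$ is monotone, each of the conditions
\[
g(a)-t(p)>\eta,\qquad g(a)-t(p)<-\eta,\qquad|g(a)-t(p)|\le\eta
\]
defines an interval of $p$. Lemma \ref{transfer} applies to all three, and the first two determine the sign. It therefore suffices to prove that
\[
\sum_p\PP\big(\QQ\le z,\ |\XX_y-t(p)|\le\eta\big)\ll xz^{-1/2}.
\]
Lemma \ref{repel} handles the terms with $t(p)\le\frac14z^{-6}$. On the interval where $t(s)>\frac14z^{-6}$ and $s\le x$, we have
\[
|t'(s)|=\frac{\sinh t(s)}{s}\ge\frac1{4xz^6}.
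\]
Thus, whatever the value of $\XX_y$, only $O(x/z)$ integers $s$ in that interval satisfy $|\XX_y-t(s)|\le\eta$.
\end{proof}

\subsection{Conclusion}\label{concl2}
Suppose that $3\nmid\ell$. Then $\QQ=3$, and $Q(p^2-\ell^2)=3$ for $p>3$. Take $z=\exp(\sqrt{\LL\log\LL})$ in Lemma \ref{compare} and use \eqref{sym}. We obtain \eqref{whole} with the error term
\[
O\big(x\exp(-c\sqrt{\LL\log\LL})+R\big).
\]
Lemma \ref{repel} gives $\PP(|\XX|\le t(p))\ll(\ell/p)^{1/12}$, and so $M_\ell(x)\ll\pi(x)(\ell/x)^{1/12}$. Together with our two bounds for $R$, this proves Theorem \ref{T1} for $3\nmid\ell$.

By \eqref{whole}, $N_\ell^+(x)\sim N_\ell^-(x)$ if and only if $M_\ell(x)=o(\pi(x))$. This holds if $\ell=o(x)$. Conversely, $\mathbb E|\XX|\le\sum_{q\ge3}2/(q-1)^2<1$, while $t(p)\ge\log3$ for $p\le2\ell$. By Markov's inequality, $M_\ell(x)\gg\pi(2\ell)-\pi(\ell)$ for $\ell\ge2$. This is $\gg\pi(x)$ when $\ell\gg x$, which completes the proof of Theorem \ref{T3}(a). \qed

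\section{Proof of Theorems \ref{T1} and \ref{T3} for $3\mid\ell$}\label{S3}

Now $p^2-\ell^2$ need not have a small odd prime factor. For the rest of the paper, let $3\mid\ell$, $z=\exp(\LL^{3/4})$ and $K=(\ell/\phi(\ell))^2$. Mertens' theorem gives
\begin{equation}\label{V}
V(y):=\PP(\QQ>y)\asymp\prod_{q\le y,\ q\nmid\ell}\Big(1-\frac1q\Big)^2,\qquad\frac1{(\log2y)^2}\ll V(y)\ll\frac K{(\log2y)^2}
\end{equation}
for $y\ge1$. In particular, $\PP(\QQ=q)\ll K/(q(\log q)^2)$.

\subsection{A wider comparison lemma}
When the least odd prime factor exceeds $z$, it nearly always decides the sign by itself.

\begin{lemma}\label{wide}
Let $0<\delta\le1/100$ and $x\ge x_0(\delta)$. For each $\sigma$,
\[
N^\sigma([3,x^\delta])=\NN^\sigma([3,x^\delta])+O(\delta Kx\LL^{-3}),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
By Lemma \ref{compare}, we need only consider $p$ for which $q=Q(p^2-\ell^2)$ lies in $(z,x^\delta]$. Call $p$ \emph{exceptional} if
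\begin{itemize}
\item[(i)] $\xi_{q'}(p)\ne0$ for some prime $q'\in(q,q\LL^2]$, or
\item[(ii)] $t(p)/2\le g_q\le2t(p)$.
\end{itemize}
We shall apply \eqref{sieve} with $y=q$ and with $m=q$ or $m=qq'$, sifting by the primes below $q$. The modulus $md$ determines $m$, so in each application the remainders add up to $O(R)$.

The number of primes of type (i) is
\[
\ll\pi(x)\sum_{q>z}\frac K{q(\log q)^2}\sum_{q<q'\le q\LL^2}\frac1{q'}+R\ll\frac{K\pi(x)\log\LL}{(\log z)^3}=o(Kx\LL^{-3}).
\]
For fixed $q$, condition (ii) defines an interval of $p$. For fixed $p$, it confines $q$ to $O(1)$ dyadic intervals. Hence the number of primes of type (ii) is
\[
\ll\sum_p\ \sum_{\substack{q>z\\t(p)/2\le g_q\le2t(p)}}\frac K{q(\log q)^2}+R\ll\frac{K\pi(x)}{(\log z)^3}=o(Kx\LL^{-3}).
\]
If $p$ is not exceptional, then $|X(p)-\xi_q(p)g_q|<g_q/2$ by \eqref{tail}. Since (ii) fails, $X(p)-t(p)$ and $\xi_q(p)g_q-t(p)$ have the same nonzero sign.

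The same estimates hold in the model. There, by \eqref{tail}, the primes beyond $q\LL^2$ contribute at least $g_q/2$ with conditional probability $O(\LL^{-2})$. This adds an error of $O(\pi(x)V(z)\LL^{-2})=o(Kx\LL^{-3})$.

It remains to compare the two counts when the sign is that of $\xi_qg_q-t(p)$. Once $q$ and $\xi_q$ are fixed, this is an interval condition on $p$. In \eqref{sieve} we have $v^{-v}\ll v^{-3}\ll(\log q/\LL)^3$. The two counts therefore differ by
\[
\ll\pi(x)\sum_{q\le x^\delta}\frac K{q(\log q)^2}\Big(\frac{\log q}{\LL}\Big)^3+R\ll\delta Kx\LL^{-3}.\qedhere
\]
\end{proof}

\subsection{Conclusion}
Take $\delta=1/100$. By \eqref{sieve} and \eqref{V}, the range $(x^\delta,\infty]$ contributes $O(Kx\LL^{-3})$ to both $N^\sigma$ and $\NN^\sigma$. Lemma \ref{wide} and \eqref{sym} now give \eqref{whole}.

Next we show that $\PP(|\XX|\le t(p))\asymp V(p/\ell)$. Let $y$ be a large constant multiple of $p/\ell$. Since $t(p)\ge2\ell/p$, independence and \eqref{tail} give
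\[
\PP\big(\QQ>y,\ |\XX-\XX_y|\le t(p)\big)\ge\tfrac12V(y)\gg V(p/\ell).
\]
For the upper bound we may assume that $p/\ell$ is large. With $y=(4t(p))^{-1/6}$, Lemma \ref{repel} and \eqref{V} give
\[
\PP(|\XX|\le t(p))\le V(y)+O(y^{-1/2})\ll V(y)\ll V(p/\ell).
\]
Since $V(x/\ell)\le V(p/\ell)\ll V(x/\ell)(\log(2x/p))^2$, summing over $p$ yields $M_\ell(x)\asymp\pi(x)V(x/\ell)$. This proves Theorem \ref{T3}(b). If $\ell\le x^{1-\epsilon}$, it also gives $M_\ell(x)\ll_\epsilon Kx\LL^{-3}$, and Theorem \ref{T1} follows. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

We must now count the primes with $Q(p^2-\ell^2)>x^\delta$ instead of discarding them. Let $H=x^\theta$, and let $F_\alpha$ be the indicator function of $\{1\le n\le x:Q(n)>x^\alpha\}$. Constants may depend on $\theta$ and on the exponents $\alpha$.

\begin{lemma}\label{corr}
Fix $\alpha_1,\alpha_2\in(0,1)\setminus\{\frac12\}$. For all but $o(H)$ multiples $\ell\le H$ of $3$,
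\begin{equation}\label{correq}
\sum_pF_{\alpha_1}(p-\ell)F_{\alpha_2}(p+\ell)=(1+o(1))B(1/\alpha_1)B(1/\alpha_2)C(\ell)x\LL^{-3}.
\end{equation}
\end{lemma}

The corresponding statement for three primes is contained in \cite[Thm.~1.5]{MRSTT}. To prove the lemma, we replace each of the three factors by a sieve model. Let $S_y$ be the indicator function of the integers with no prime factor at most $y$, and put $\Lambda_y=S_y\prod_{q\le y}(1-1/q)^{-1}$.

\subsection{Replacing the prime}
Let $w$ be large and $W=\prod_{q\le w}q$. For a real function $f$ supported on $[0,N)$, define
\[
\|f\|_{U^3}^8=N^{-4}\sum_{m\in\mathbb Z,\ \mathbf h\in\mathbb Z^3}\ \prod_{\mathbf i\in\{0,1\}^3}f(m+\mathbf i\cdot\mathbf h).
\]
Here is the result that we need from \cite[Thm.~1.3(i)]{MRSTT}; $\Lambda$ is the von Mangoldt function.

\begin{lemma}[Matom\"aki--Radziwi\l\l--Shao--Tao--Ter\"av\"ainen]\label{gowers}
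Fix $\epsilon>0$. Let $Y$ be large in terms of $w$, and let $Y^{1/3+\epsilon}\le N\le Y^{1-\epsilon}$. For all but $O(Y/\log Y)$ integers $s\in[Y,2Y]$ and every $1\le b\le W$ coprime to $W$, the function
\[
m\mapsto\frac{\phi(W)}W\Lambda(W(s+m)+b)-1\qquad(0\le m<N)
\]
has $U^3$ norm $o_{w\to\infty}(1)$.
\end{lemma}

The same holds for the restriction $\Lambda'$ of $\Lambda$ to the primes, since an interval of length $WN$ in this range contains $O(\sqrt{WN}\log Y)$ higher prime powers. The next proof follows the generalized von Neumann theorem of Green and Tao \cite{GT}, with a sieve majorant as in \cite{TT}.

\begin{lemma}\label{neumann}
As $w\to\infty$,
\[
\limsup_{x\to\infty}\frac{\LL^2}{Hx}\sum_{\ell\le H}\Big|\sum_n(\Lambda'-\Lambda_w)(n)F_{\alpha_1}(n-\ell)F_{\alpha_2}(n+\ell)\Big|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Let $N=\lceil H/W\rceil$. Fix a large $\kappa>\max(1/\alpha_1,1/\alpha_2)$ and put
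\[
\nu(n)=\prod_{w<q\le x^{1/\kappa}}\frac{1_{q\nmid n}}{1-1/q},\qquad\eta=\frac1w+e^{-\kappa}.
\]
Let $\psi_1,\dots,\psi_k$ be nonzero, pairwise nonproportional linear forms on $\mathbb Z^d$, where $k$, $d$ and the coefficients are $O(1)$. For arbitrary integers $b_i$, any convex set $\Omega$ of diameter $O(N)$, and large $x$, we have
\begin{equation}\label{forms}
\sum_{\mathbf n\in\Omega\cap\mathbb Z^d}\ \prod_{i\le k}\nu(W\psi_i(\mathbf n)+b_i)=\operatorname{vol}\Omega+O(\eta N^d).
\end{equation}
Indeed, each $q>w$ removes a proportion $k/q+O(q^{-2})$ of the classes modulo $q$, and the lattice point remainder to a modulus $D\le N$ is $O(DN^{d-1})$. So \eqref{forms} follows from the fundamental lemma with level $N^{1/4}$.

Write $\ell=Wj+h$ and $n=W(s+m)+b$, with $1\le b,h\le W$ and $0\le j,m<N$. We sum over $x\LL^{-4}<s\le x/W$ and divide by $N$; the integers $n\ll Wx\LL^{-4}$ contribute negligibly. Only pairs with $(b,W)=(b\pm h,W/2)=1$ occur, and there are $O(\phi(W)^3/W)$ of them. Set
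\begin{align*}
f_0(m)&=\kappa^{-1}\Big(\frac{\phi(W)}W\Lambda'(W(s+m)+b)-1\Big)1_{[0,N)}(m),\\
f_i(m)&=\frac{\phi(W)\LL}{W\kappa}F_{\alpha_i}\big(W(s+m)+b+(-1)^ih\big)\qquad(i=1,2).
\end{align*}
Then $|f_0|\ll\nu_0+1$ and $f_i\ll\nu_i$, where each $\nu_i$ has the form $\nu(W\cdot+b_i)$. Up to $o(1)$, the expression in the lemma is $\ll\kappa^3N^{-2}$ times the average over $s,b,h$ of $|T|$, where
\[
T=\sum_m\sum_{0\le j<N}c(j)f_0(m)f_1(m-j)f_2(m+j),\qquad|c(j)|\le1.
\]

Substitute $m=a_1+a_2+a_3$ and $j=a_2-a_3$, with $a$ in the box $\mathcal B=(-3N,N)\times[0,2N)\times[0,N)$. Each pair $(m,j)$ arises $N$ times. Also $m-j=a_1+2a_3$ and $m+j=a_1+2a_2$. Apply Cauchy--Schwarz three times, doubling $a_1,a_2,a_3$ in turn to remove $c,f_1,f_2$, and bound the total weight each time by \eqref{forms}. This gives
\[
(T/N^2)^8\ll N^{-6}\sum_{a^0,a^1\in\mathcal B}\Phi\Psi,
\]
where, with all superscripts ranging over $\{0,1\}$,
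\[
\Phi=\prod_{i,i',i''}f_0(a_1^i+a_2^{i'}+a_3^{i''}),\qquad\Psi=\prod_{i,i'}\nu_1(a_1^i+2a_3^{i'})\,\nu_2(a_1^i+2a_2^{i'}).
\]

The product $\Phi$ depends only on $\mathbf v=(a_1^0+a_2^0+a_3^0,\ a^1-a^0)\in\mathbb Z^4$. Let $\Phi^*$ be the same product with $\nu_0+1$ in place of $f_0$. Let $G(\mathbf v)$ be the sum of $\Psi-1$ over the two remaining variables $a_2^0,a_3^0$. Summing over $|\mathbf v|\ll N$, we have
\[
\sum_{\mathbf v}\Phi^*\ll N^4\qquad\text{and}\qquad\sum_{\mathbf v}\Phi^*G(\mathbf v)^2\ll\eta N^8.
\]
To see the second bound, expand the square. The $24$ linear forms that appear are distinct, and each has coefficient $1$ at the first coordinate of $\mathbf v$. So \eqref{forms} applies, and the main terms cancel. By Cauchy--Schwarz, replacing $\Psi$ by $1$ costs $O(\eta^{1/2}N^6)$.

Finally, view $f_0$ as a function modulo $20N$. For fixed $a_1^0,a_1^1$, the sum of $\Phi$ over the other variables is a sum of squares, and likewise for the other two coordinates. We may thus enlarge each side of $\mathcal B$ in turn to a complete residue system, which gives $\sum\Phi\ll N^6\|f_0\|_{U^3}^8$. Consequently,
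\[
|T|\ll N^2\big(\|f_0\|_{U^3}+\eta^{1/16}\big).
\]
By \eqref{forms}, $\|f_0\|_{U^3}\ll1$ for every $s$. By Lemma \ref{gowers}, it is $o_{w\to\infty}(1)$ for all but $o(x)$ values of $s$. The upper limit in the lemma is therefore $\ll\kappa^3(o_{w\to\infty}(1)+e^{-\kappa/16})$. Since $\kappa$ can be arbitrarily large, the result follows.
\end{proof}

\subsection{Replacing the neighbors}
Let $e(\beta)=e^{2\pi i\beta}$. For $f$ supported on $[1,x]$, put
\[
\widehat f(\beta)=\sum_nf(n)e(n\beta),\qquad\|f\|^2=\sup_\gamma\int_{|\beta-\gamma|\le1/H}|\widehat f(\beta)|^2\,d\beta\le\sum_n|f(n)|^2.
\]
As in the work of Mikawa \cite{Mikawa} and of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT}, this norm controls correlations:
\begin{equation}\label{local}
\sum_{1\le h\le2H}\Big|\sum_nf(n)f_1(n+h)\Big|^2\ll H\|f\|^2\sum_n|f_1(n)|^2.
\end{equation}
For the proof, write the inner sum as $\int_0^1\widehat f(-\beta)\widehat f_1(\beta)e(-h\beta)\,d\beta$. Insert a nonnegative majorant in $h$ whose Fourier transform is $O(H)$ and supported in $[-1/H,1/H]$. Then expand the square and apply Cauchy--Schwarz.

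Let $n'$ denote the odd part of $n$. For $1\le n\le x$, define
\[
F_\alpha^\sharp(n)=\rho(n')\Lambda_z(n'),\qquad\rho(s)=\frac1{\log s}B\Big(\frac{\log s}{\alpha\LL}\Big),
\]
with $\rho(s)=0$ for $s<x^\alpha$. The function $\rho$ has size and total variation $O(1/\LL)$ on $[1,x]$.

\begin{lemma}\label{model}
If $\alpha\in(0,1)\setminus\{\frac12\}$, then $\|F_\alpha-F_\alpha^\sharp\|^2\ll x\LL^{-A}$ for every $A$.
\end{lemma}

\begin{proof}
Split the integers according to the exact power of $2$ dividing them. Dilating the support of a function by an integer does not increase $\|\cdot\|$. So it suffices to treat
\[
f=(S_{x^\alpha}-\rho\Lambda_z)1_{[1,T]},
\]
uniformly for $T\le x$. Let $U$ be a large power of $\LL$. The major arcs consist of the $\beta$ within $U^3/x$ of a fraction with denominator at most $U$. Let $\|\cdot\|_{\mathfrak m}$ be defined like $\|\cdot\|$, with the major arcs removed from the integral.

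\medskip\noindent\emph{Step 1: major arcs.}
Apart from $O(x^{1-\alpha})$ integers, $S_{x^\alpha}$ agrees with $\sum_{1\le k\le1/\alpha}\frac1{k!}1_{\{q>x^\alpha\}}^{*k}$, where the powers are Dirichlet convolutions. The Siegel--Walfisz theorem lets us replace each prime variable in turn by the density $ds/\log s$. Also, $B(u)/u$ is the sum over $k\ge1$ of $1/k!$ times the $k$-fold additive convolution of $u^{-1}1_{u\ge1}$. Hence, for $r\le U$ and $Y\le x$,
\[
\sum_{\substack{n\le Y\\n\equiv a\ (\mathrm{mod}\ r)}}S_{x^\alpha}(n)=\frac{1_{(a,r)=1}}{\phi(r)}\int_1^Y\rho(s)\,ds+O(xU^{-10}).
\]
The fundamental lemma and partial summation give the same formula for $\rho\Lambda_z$. Thus $\widehat f\ll xU^{-6}$ on the major arcs. They have measure $O(U^5/x)$, so they contribute $O(x/U)$.

\medskip\noindent\emph{Step 2: a decomposition.}
Let $y=\min(x^\alpha,x^{1/3})$ and $h(n)=1-\sum_{q\mid n}c_q$, where
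\[
c_q=1_{y<q\le x^\alpha}\quad\text{if }\alpha<\tfrac12,\qquad c_q=\tfrac12\,1_{y<q\le x^{2/3}}\quad\text{if }\alpha>\tfrac12.
\]
An integer $n\le x$ has at most two prime factors above $x^{1/3}$. It follows that $|h(n)|\le1$, and that $S_{x^\alpha}(n)=S_y(n)h(n)$ for all but $O(x^{1-c})$ of these $n$, with some $c=c(\alpha)>0$. Furthermore, $S_z-S_y$ is the indicator function of the integers whose least prime factor lies in $(z,y]$.

Take upper bound sieve weights $|\lambda_d|\le1$ of level $\exp(\LL^{4/5})$ for the primes at most $z$ \cite[Lem.~6.3]{IK}. The difference $\sum_{d\mid n}\lambda_d-S_z(n)$ lies between $0$ and the number of divisors of $n$, and its sum over $n\le x$ is $O(x\exp(-\LL^{1/20}))$. By Cauchy--Schwarz, its mean square is smaller than any power of $1/\LL$. So $S_zh$ and $S_z$ may be replaced by functions of \emph{Type I}:
\[
n\mapsto1_{n\le T}\sum_{d\mid n}b_d,\qquad|b_d|\le1,\quad d\le x^{2/3+o(1)}.
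\]
Partial summation reduces $\rho\Lambda_z$ to the same case.

Next, split $(z,y]$ into $O(\LL^{A_1+1})$ intervals $J=(P,P']$ with $P'\le P(1+\LL^{-A_1})$. To each one attach the function of \emph{Type II}
\[
n\mapsto\sum_{qm=n,\ q\in J}b_m,\qquad b_m=S_{P'}(m)h(m)1_{m\le T/P'}.
\]
Their sum equals $(S_z-S_y)h\,1_{[1,T]}$, unless $T/(1+\LL^{-A_1})<n\le T$ or $n$ has two prime factors, counted with multiplicity, in one interval $J$. There are $O(x\LL^{1-A_1})$ such $n$.

We choose $A_1$ large in terms of $A$, and then $U$ large in terms of $A_1$. It now suffices to show that every $f$ of Type I or II satisfies
\begin{equation}\label{minor}
\|f\|_{\mathfrak m}^2\ll x\LL^{O(1)}U^{-1/2},
\end{equation}
where the exponent $O(1)$ is absolute.

\medskip\noindent\emph{Step 3: Type I.}
Let $\mathcal K(\beta)=\sum_{n\le T}e(n\beta)$. Detecting $d\mid n$ with additive characters gives
\[
\widehat f(\beta)=\sum_{r\le x^{2/3+o(1)}}\gamma_r\sum_{\substack{a\bmod r\\(a,r)=1}}\mathcal K(\beta-a/r),\qquad\gamma_r=\sum_{r\mid d}\frac{b_d}d\ll\frac{\LL}r.
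\]
For $r\le U$, the integral of $|\mathcal K(\beta-a/r)|^2$ off the major arcs is $O(x/U^3)$. These terms contribute $O(x\LL^2/U)$ in all.

The fractions with $D<r\le2D$ are $(2D)^{-2}$-spaced. Therefore the sum of $|\mathcal K(\beta-a/r)|$ over them is $O(\LL(x+D^2))$, and its integral over an interval of length $2/H$ is $O(\LL(1+D^2/H))$. For $D\ge U$, the squared norm of this block is
\[
\ll\LL^4\Big(\frac x{D^2}+\frac xH+1+\frac{D^2}H\Big)\ll\frac{x\LL^4}{U^2},
\]
because $\theta>\frac13$. This proves \eqref{minor}.

\medskip\noindent\emph{Step 4: Type II, large denominators.}
Given $\gamma$, choose a reduced fraction $a/r$ with $r\le H/U$ and $|\gamma-a/r|\le U/(rH)$. Suppose first that $r>U$. Gallagher's lemma and the bound $|f|\ll\LL$ give
\[
\int_{|\beta-\gamma|\le1/H}|\widehat f|^2\ll\frac1{H^2}\int\Big|\sum_{s<n\le s+H/2}f(n)e(n\gamma)\Big|^2ds\ll\LL\Big|\sum_nf(n)\psi(n)e(n\gamma)\Big|
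\]
for some unimodular $\psi$ that is constant on each interval of a partition into intervals of length $H/2$.

Apply Cauchy--Schwarz in $m$. For $q,q'\in J$, the range $m\le T/P'$ splits into $O(x/H)$ intervals of length $O(H/P)$ on which $\psi(qm)\overline{\psi(q'm)}$ is constant. The square of the last sum is therefore
\[
\ll\frac{x^2}H\sum_{0\le k\le P}\min\Big(\frac HP,\frac1{\|k\gamma\|_{\mathbb R/\mathbb Z}}\Big)\ll\frac{x^2}H\Big(\frac Pr+1\Big)\Big(\frac HP+r\LL\Big)\ll\frac{x^2\LL}U,
\]
since $z\le P\le x^{1/3}$. This is enough for \eqref{minor}.

\medskip\noindent\emph{Step 5: Type II, small denominators.}
If $r\le U$, then the relevant points are $\beta=a/r\pm\eta$ with $U^3/x<\eta\le2U/H$. The support of $f$ is coprime to $r$, so we may expand $e(an/r)$ in Dirichlet characters $\chi$ modulo $r$. This costs a factor of at most $U$ in the integral. After dyadic decomposition, it suffices to prove that
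\begin{equation}\label{dyadic}
\int_\Xi^{2\Xi}\Big|\sum_{q\in J}\ \sum_{M\le m<2M}b_m\chi(qm)e(\pm qm\eta)\Big|^2d\eta\ll\frac{x\LL^2}{U^3}
\end{equation}
whenever $PM\le x$ and $U^3/x\le\Xi\le2U/H$.

Put $Y=PM\Xi$, so that $Y\le M$. If $Y\le1$, then Parseval's identity bounds the integral by $O(PM\LL^2)=O(\LL^2/\Xi)$. Otherwise let $k(s)=e(\pm s)k_0(s/Y)$, where $k_0$ is a fixed smooth function supported in $[\frac12,9]$ and equal to $1$ on $[1,8]$. By Plancherel's theorem for the Mellin transform, the integral is
\[
\ll\Xi\int_{\mathbb R}\Big|\sum_{q\in J}\frac{\chi(q)}{q^{i\tau}}\Big|^2\,\Big|\sum_{M\le m<2M}\frac{b_m\chi(m)}{m^{i\tau}}\Big|^2\,|\widetilde k(\tau)|^2\,d\tau,\qquad\widetilde k(\tau)=\int_0^\infty k(s)s^{i\tau-1}\,ds.
\]
Outside $Y\le|\tau|\le100Y$, integration by parts gives $\widetilde k(\tau)\ll(Y+|\tau|)^{-2}$, and the contribution is $O(1/\Xi)$. Inside this range, the second derivative test gives $\widetilde k(\tau)\ll Y^{-1/2}$. Since $P\ge\exp(\LL^{3/4})$ and $r$ is at most a power of $\LL$, the Vinogradov--Korobov estimate \cite[Lem.~4.5]{Lichtman} gives
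\[
\sum_{q\in J}\chi(q)q^{-i\tau}\ll P\LL\Big(\frac1{1+|\tau|}+\frac1{U^3}\Big)\qquad(|\tau|\le x).
\]
By the mean value theorem for Dirichlet polynomials, the square of the sum over $m$ has integral $O(M^2)$ on $|\tau|\le100Y$. This range thus contributes
\[
\ll PM\LL^2(Y^{-1}+U^{-3})^2\ll\LL^2(1/\Xi+x/U^3).
\]
This proves \eqref{dyadic}, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
Fix $w$. Expand the periodic function $\Lambda_w$ in additive characters, and note that multiplication by such a character preserves $\|\cdot\|$. Then \eqref{local} and Lemma \ref{model} show that, for all but $o(H)$ values $\ell\le H$,
\[
\sum_n\Lambda_w(n)F_{\alpha_1}(n-\ell)F_{\alpha_2}(n+\ell)=\sum_n\Lambda_w(n)F_{\alpha_1}^\sharp(n-\ell)F_{\alpha_2}^\sharp(n+\ell)+O(x\LL^{-3}).
\]
We have $\rho(n')=(B(1/\alpha)+o(1))/\LL$ unless $n'<x\LL^{-10}$, which happens for $O(x\LL^{-9})$ integers $n\le x$. By the fundamental lemma, for $3\mid\ell$ the right side is asymptotic to $B(1/\alpha_1)B(1/\alpha_2)C_w(\ell)x\LL^{-2}$, where
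\[
C_w(\ell)=4\prod_{3\le q\le w}\frac{1-k_q/q}{(1-1/q)^3}\prod_{w<q\le z}\frac{1-\min(k_q,2)/q}{(1-1/q)^2}.
\]
Now $|\log(C_w(\ell)/C(\ell))|\ll1/w+\sum_{q\mid\ell,\,q>w}1/q$, which has mean $O(1/w)$. Apply Lemma \ref{neumann} and Markov's inequality, and let $w\to\infty$ slowly. Since $C(\ell)\gg1$ and $\log p\sim\LL$ for $p>x\LL^{-4}$, we obtain \eqref{correq}.
\end{proof}

\subsection{Conclusion}\label{concl4}
By a diagonal argument, after discarding $o(H)$ values of $\ell$ we may assume that $\ell\ge H/\LL$ and that \eqref{correq} holds for each fixed pair of rational $\alpha_1,\alpha_2\in(0,1)\setminus\{\frac12\}$. We may also ignore the primes $p\le x\LL^{-4}$. Then $t(p)=x^{\theta-1+o(1)}$.

Fix a rational $0<\delta<(1-\theta)/100$. Lemma \ref{repel} gives $\PP(\QQ\le x^\delta,\ |\XX|\le t(p))\ll x^{-\delta/2}$. By \eqref{sym} and Lemma \ref{wide}, the primes with $Q(p^2-\ell^2)\le x^\delta$ contribute $O(\delta Kx\LL^{-3})$ to each of $N_\ell^-(x)-N_\ell^+(x)$ and $N_\ell^0(x)$.

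For every other $p$, place the mass $\LL^3/(C(\ell)x)$ at the point
\[
(\alpha_-,\alpha_+)\in[\delta,1]^2,\qquad\alpha_\pm=\min\Big(1,\frac{\log Q(p\pm\ell)}{\LL}\Big).
\]
By \eqref{correq}, the resulting measures converge weakly to $\lambda\times\lambda$, where $\lambda$ is the measure on $(\delta,1]$ with $\lambda((\alpha,1])=B(1/\alpha)$. The only atom of $\lambda$ is at $1$. Hence the closed set
\[
\{\min(\alpha_-,\alpha_+)=1-\theta\}\cup\{\alpha_-=\alpha_+\le1-\theta\}
\]
has measure zero, and we may discard a neighborhood of it with arbitrarily small mass.

The sum of $g_q$ over the odd primes $q\mid p\pm\ell$ is at most $x^{-\alpha_\pm+o(1)}$, and it is at least $x^{-\alpha_\pm}$ if $\alpha_\pm<1$. Outside the discarded neighborhood, the sign of $X(p)-t(p)$ is therefore determined for large $x$.
\begin{itemize}
\item If $\min(\alpha_-,\alpha_+)<1-\theta$, it is the sign of $\alpha_--\alpha_+$. The two signs have equal limiting mass.
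\item If $\min(\alpha_-,\alpha_+)>1-\theta$, it is negative. This region has limiting mass $B(1/(1-\theta))^2$.
\end{itemize}
Since $K\asymp C(\ell)$, letting $\delta\to0$ gives
\[
N_\ell^-(x)-N_\ell^+(x)\sim B\Big(\frac1{1-\theta}\Big)^2\frac{C(\ell)x}{\LL^3}\qquad\text{and}\qquad N_\ell^0(x)=o\Big(\frac{C(\ell)x}{\LL^3}\Big).
\]
The three counts add up to $\pi(x)+O(H)$, so Theorem \ref{T2} follows. \qed

\subsection{Fixed shifts}\label{fixed}
We close with two conditional remarks. Suppose that $\ell$ is a fixed multiple of $6$ for which \eqref{correq} holds for all $\alpha_1,\alpha_2$. When $\alpha_1,\alpha_2>\frac12$, this is the Hardy--Littlewood conjecture for the triple $p-\ell,p,p+\ell$. The argument of Subsection \ref{concl4} then applies with $\theta=0$. The atom at $(1,1)$ now comes from prime triples, all of which count toward $N_\ell^-(x)$, and we get $N_\ell^-(x)-N_\ell^+(x)\sim C(\ell)x/(\log x)^3$.

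For $\ell=4^n-1$, the Hardy--Littlewood conjecture alone gives $N_\ell^0(x)\gg_\ell x/(\log x)^3$, as observed in \cite[\S3.1]{GL}. So for these shifts, any improvement in the order of the error term in Theorem \ref{T1} would contradict that conjecture.

\begin{thebibliography}{99}

\bibitem{DK} J.-M. De Koninck and I. K\'atai, \emph{On the values of the Euler function around shifted primes}, Ann. Math. Qu\'ebec \textbf{43} (2019), 37--50.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On the distribution of numbers of the form $\sigma(n)/n$ and on some related questions}, Pacific J. Math. \textbf{52} (1974), 59--65.

\bibitem{Garcia} S. R. Garcia, \emph{Primitive root biases for prime pairs II: density formulas, extreme biases, and singular limiting distributions}, arXiv:2612.21505.

\bibitem{GKL} S. R. Garcia, E. Kahoro, and F. Luca, \emph{Primitive root bias for twin primes}, Exp. Math. \textbf{28} (2019), 151--160.

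\bibitem{GL} S. R. Garcia and F. Luca, \emph{On the difference in values of the Euler totient function near prime arguments}, Irregularities in the Distribution of Prime Numbers, Springer, 2018, 69--96.

\bibitem{GHP} S. W. Graham, J. J. Holt, and C. Pomerance, \emph{On the solutions to $\phi(n)=\phi(n+k)$}, Number Theory in Progress, Vol.~2, de Gruyter, 1999, 867--882.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{Li} E. Li, \emph{Rank amplification for shifted equal values of Euler's totient function}, arXiv:2606.23681.

\bibitem{Lichtman} J. D. Lichtman, \emph{Averages of the M\"obius function on shifted primes}, Q. J. Math. \textbf{73} (2022), 729--757; arXiv:2009.08969.

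\bibitem{MRSTT} K. Matom\"aki, M. Radziwi\l\l, X. Shao, T. Tao, and J. Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals II. Almost all intervals}, arXiv:2411.05770.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l, and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. Lond. Math. Soc. \textbf{118} (2019), 284--350.

\bibitem{Mikawa} H. Mikawa, \emph{On prime twins}, Tsukuba J. Math. \textbf{15} (1991), 19--29.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 30 September 2026, \texttt{github.com/openai/math}.

\bibitem{TT} T. Tao and J. Ter\"av\"ainen, \emph{Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions}, J. Eur. Math. Soc. \textbf{27} (2025), 1321--1384.

\end{thebibliography}

\end{document}
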